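# The Exact Price of Perfect Consistency in Competitive Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of a digital good has a prediction of each bidder's value. An auction is perfectly consistent if it extracts the entire surplus when the predictions are correct. Lu, Wan and Zhang showed that the best worst-case ratio of such an auction against the benchmark $\mathcal F^{(2)}$ lies between $3$ and $4.42$, and asked for its value. We prove that for every number $n\ge2$ of bidders it is exactly $2+2\Omega=3.1342\ldots$, where $\Omega e^{\Omega}=1$. We also improve every other robustness ratio in their main theorem. For online auctions we obtain perfect consistency with the best ratios known without predictions.

## 1. Introduction

There are $n\ge 2$ bidders with private values $v_i>0$ and public predictions $a_i>0$. Write $v_{(1)}\ge\dots\ge v_{(n)}$ for the sorted values. All auctions are universally truthful and individually rational, and make no payments to bidders.

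An auction is **perfectly consistent** if its revenue equals the maximum feasible welfare whenever $v=a$. For digital goods this welfare is $\sum_i v_i$. The auction is **$\alpha$-robust** against a benchmark $f$ if its expected revenue is at least $f(v)/\alpha$ for all $v$ and $a$. An auction with this guarantee that uses no predictions is called $\alpha$-competitive. The standard benchmarks for digital goods are
$$F(v)=\mathcal F^{(2)}(v)=\max_{k\ge2}k\,v_{(k)},\qquad V(v)=\mathrm{maxV}(v)=\max_{k\ge1}\,(k-1)\,v_{(k)} .$$

### Previous results

Without predictions, Chen, Gravin and Lu [CGL14] determined the optimal ratios against both benchmarks. As $n$ grows they tend to about $2.42$ for $F$, matching the lower bound of [GHKS04], and to $e-1$ for $V$.

Lu, Wan and Zhang [LWZ23] introduced the model above. Their main theorem gives perfect consistency and constant robustness in four environments. For digital goods and $F$ they proved an upper bound of $4.42$ and a lower bound of $3$, and left the optimal ratio open.

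To my knowledge these bounds have not been improved. Recent work of Prasad, Sharma, Sun and Sundar [PSSS26] solves a different model, in which only a single price is predicted. It quotes the upper bound of [LWZ23] for value predictions.

### New results

Let $\Omega=0.567143\ldots$ solve $\Omega e^\Omega=1$. Throughout the paper,
$$r=1/\Omega=1.763222\ldots,\qquad \ln r=\Omega,\qquad \rho=2+2\Omega=3.134286\ldots$$

**Theorem 1.** *For every $n\ge2$, there is a perfectly consistent digital goods auction that is $\rho$-robust against $F$. No perfectly consistent auction has a smaller ratio.*

Sections 5–8 improve the remaining results of [LWZ23]. The table lists robustness ratios under perfect consistency.

| Environment | Benchmark | [LWZ23] | This paper |
|---|---|---|---|
| Digital goods | $\mathcal F^{(2)}$ | between $3$ and $4.42$ | **exactly $2+2\Omega$** |
| $\ell\ge2$ units | $\mathcal F^{(2,\ell)}$ | between $3$ and $4.42$ | **exactly $2+2\Omega$** |
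| $\ell\ge2$ units | $\mathrm{EFO}^{(2)}$ | $5.42$ | $3+2\Omega<4.14$ |
| Digital goods | maxV | $e+1\approx3.72$ | $2.18$, with lower bound $2-2/n$ |
| Online | $\mathcal F^{(2)}$ | $8.84$ | $4.12$ |
| Online | maxV | $2e+2\approx7.44$ | $2.43$ |
| Downward-closed | $\mathrm{EFO}^{(2)}$ | $13.5$ | $7.51$ |

The two online constants are those of the best known online auctions without predictions [CGL15]. Our reduction inherits them without loss.

### Approach

Call bidder $i$ **correct** if $v_i=a_i$ and **wrong** otherwise. A bidder **sees** the wrong bidders other than himself. As in the bid-independent combinations of [LWZ23], the rule applied to a bidder depends on how many wrong bidders he sees.

The lower bound comes from two bidders with very different predictions. Consistency forces the auction to spend much of one bidder's price distribution on low prices. We exploit this by drawing the two values from equal-revenue distributions whose scales differ by the factor $r$.

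The upper bound shows that additional bidders make the problem no harder. A bidder who sees at least two wrong bidders faces a mixture of his predicted price and an optimal competitive auction. The mixing weight depends on how much revenue the correct bidders already guarantee. This settles profiles with at least three wrong bidders and reduces the others to explicit two-bidder problems.

## 2. Preliminaries

A truthful auction offers each bidder a random price in $[0,\infty]$ whose law depends, measurably, only on the other bids and the predictions [GHKSW06]. For digital goods every such family of prices is a valid auction. In our digital goods auctions a bidder buys when his bid equals the price.

For $g:(0,\infty)\to[0,\infty)$ define its **cost**
$$\|g\|=\int_0^\infty \frac{g(z)}{z^2}\,dz .$$
A **schedule** is a nondecreasing, right-continuous function of this kind. The following lemma is standard; see [GHKS04, CGL14].

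**Lemma 2.** *Fix the other bids.*

*(a) A bidder's expected payment is a nondecreasing function of his bid, of cost at most $1$.*

*(b) If $g$ is a schedule with $\|g\|\le\alpha$, then some random price gives expected payment $g(z)/\alpha$ at every bid $z$.*

*Proof.* A price $p\in(0,\infty)$ gives the payment $p\,\mathbf 1[z\ge p]$, which has cost $1$. Averaging over $p$ proves (a). For (b), finite cost implies $g(0+)=0$. The measure $dg(p)/(\alpha p)$ has total mass $\|g\|/\alpha\le1$. Use it as the law of the price, with the remaining mass at $\infty$. ∎

Thus, to construct an $\alpha$-robust digital goods auction, it suffices to assign each bidder a schedule of cost at most $\alpha$, chosen without his own bid, so that the schedules evaluated at the bids sum to at least the benchmark.

We use the following published result.

**Theorem A** ([CGL14, Theorem 2]). *For $n\ge2$ bidders there are digital goods auctions that are $\lambda_n$-competitive against $F$ and $\gamma_n$-competitive against $V$, respectively, where*
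$$\lambda_n=1-\sum_{i=2}^n\Big(\frac{-1}{n}\Big)^{i-1}\frac{i}{i-1}\binom{n-1}{i-1},\qquad \gamma_n=\Big(\frac n{n-1}\Big)^{n-1}-1 .$$

The sequence $\lambda_n$ increases to $2.4287\ldots$, customarily quoted as $2.42$. In particular $\lambda_n<2.43$. Also $\gamma_n<e-1$.

For $s>0$, let $\mathrm{ER}(s)$ be the equal-revenue distribution, with density $s/z^2$ on $[s,\infty)$.

## 3. The lower bound in Theorem 1

Consider a perfectly consistent, $\alpha$-robust auction and put $\beta=2/\alpha$. When $v=a$, every bidder must pay his full value with probability one. So a bidder who sees no wrong bidder is offered exactly his prediction.

Fix $s>1$ and take $a=(s^2,1,\eta,\dots,\eta)$, with $\eta$ so small that $\delta=(n-2)\eta<\beta$. Let $R_1(x,y)$ and $R_2(x,y)$ be the expected payments of the first two bidders at the profile $(x,y,\eta,\dots,\eta)$. The other bidders pay at most $\delta$ in total, so
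$$R_1(x,y)+R_2(x,y)\ge\beta\min(x,y)-\delta. \tag{1}$$

Let $1\le x<s^2$. At $y=1$ bidder 1 is offered $s^2$, so $R_1(x,1)=0$. By (1) and monotonicity, $R_2(x,y)\ge\beta-\delta$ for all $y\ge1$. Lemma 2(a) therefore gives
$$\int_{rs}^\infty \frac{R_2(x,y)}{y^2}\,dy\le1-(\beta-\delta)\Big(1-\frac1{rs}\Big).$$
For $x\ge s^2$ the same integral is at most $1$.

Draw $X\sim \mathrm{ER}(s)$ and $Y\sim \mathrm{ER}(rs)$ independently. Since $\Pr[X<s^2]=1-1/s$,
$$\mathbb E R_1(X,Y)\le s,\qquad \mathbb E R_2(X,Y)\le rs\Big[1-(\beta-\delta)\Big(1-\frac1{rs}\Big)\Big(1-\frac1s\Big)\Big].$$
On the other hand,
$$\mathbb E\min(X,Y)=s+\int_s^{rs}\frac sz\,dz+\int_{rs}^\infty\frac{rs^2}{z^2}\,dz=s(2+\Omega).$$

Take expectations in (1), divide by $s$, and let $s\to\infty$ and $\eta\to0$. We obtain $\beta(2+\Omega+r)\le1+r$. Since $2+\Omega+r=(1+\Omega)(1+r)$, this says $\alpha\ge2(1+\Omega)=\rho$. ∎

## 4. The upper bound in Theorem 1

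Number the bidders so that $a_1\ge\dots\ge a_n$. We assign schedules of cost at most $\rho$. In this section "payment" and "revenue" refer to values of these schedules, which are $\rho$ times the actual expected amounts. The goal is revenue at least $F(v)$.

### 4.1 Bidders who see no wrong bidder, or at least two

**Rule 0.** A bidder $i$ who sees no wrong bidder gets the schedule $\rho a_i\mathbf 1[z\ge a_i]$.

This offers him the price $a_i$ with probability one. So the auction is perfectly consistent, and it is robust at $v=a$.

Now fix the auction for $F$ from Theorem A. Let $\mu_i(z)$ be $2.43$ times bidder $i$'s expected payment in that auction at $(z,v_{-i})$. Then $\|\mu_i\|\le2.43$ and $\sum_i\mu_i(v_i)\ge F(v)$. Define
$$C_i=\sum_{k\ne i:\ v_k=a_k}a_k,\qquad U_i=\sup_{z>0}F(z,v_{-i}),\qquad \varepsilon_i=\min\{1,\ 0.7\,C_i/U_i\}.$$
None of these depends on $v_i$.

**Rule 2.** A bidder $i$ who sees at least two wrong bidders gets the schedule
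$$(1-\varepsilon_i)\,\mu_i(z)+(0.7+2.43\,\varepsilon_i)\,a_i\mathbf 1[z\ge a_i].$$

Its cost is at most $3.13<\rho$.

**Lemma 3.** *If at least three bidders are wrong, the revenue is at least $F(v)$.*

*Proof.* Everyone is under Rule 2. Let $C$ be the sum of the predictions of the correct bidders. Since $C_i\le C$ and $U_i\ge F(v)$, every $\varepsilon_i$ is at most $\varepsilon=\min\{1,0.7C/F(v)\}$. The revenue is thus at least $(1-\varepsilon)F(v)+0.7C\ge F(v)$. ∎

### 4.2 The residual benchmark of a pair

Fix a pair $\{i,j\}$ and let $K$ be the set of the other bidders. Put
$$A=\sum_{k\in K}a_k,\qquad c=\max_{k\in K}a_k,\qquad B=A-c,$$
with all three equal to zero if $K=\emptyset$. Call the pair **spread** if $B\ge1.5c$. Set
$$(\theta,L)=\begin{cases}(1,\ B)&\text{if the pair is spread,}\\(0.7,\ A)&\text{otherwise,}\end{cases}\qquad D(z)=AB\Big(\frac{0.3}{L}-\frac{0.85}{z}\Big)^{+},$$
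with $D=0$ if $K=\emptyset$. In both cases
$$\theta c\le0.7A,\qquad B\le L,\qquad A+2c\le3L,\qquad D(z)\le0.3A. \tag{2}$$

When $K\neq\emptyset$ we also have
$$0.7A+0.3AB/L=B+\theta c, \tag{3}$$
and the substitution $w=1/z$ gives $\|D\|=\frac9{170}AB/L^2$. A spread pair has $A/B\le5/3$, and any other pair has $B/A\le3/5$. Hence
$$\|D\|\le0.09\ \text{ always},\qquad \|D\|\le0.032\ \text{ if the pair is not spread}. \tag{4}$$

The **residual benchmark** of the pair is the symmetric function $h$ given for $x\ge y$ by
$$h(x,y)=\max\big\{0,\ \ 2y-0.7A,\ \ 3\min(y,c)-\theta c,\ \ 2\min(x,c)-\theta c\big\}+D(x).$$
It is continuous and nondecreasing in each argument.

**Lemma 4.** *Suppose all bidders in $K$ are correct.*

*(a) $h(v_i,v_j)+A\ge F(v)$.*

*(b) If $i$ and $j$ are both wrong and the bidders in $K$ pay $P$ in total under Rule 2, then $h(v_i,v_j)+P\ge F(v)$.*

*Proof.* Let $x\ge y$ be the two values $v_i,v_j$, and write $h=h(x,y)$.

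We first bound $P$ in the setting of (b). For $k\in K$ we have $C_k=A-a_k\ge B$. Consider a price $p$ accepted by $k$ and at least one other bidder. If $m\ge1$ other members of $K$ accept it, it earns at most $(m+3)p\le4mp\le4C_k$. Otherwise it earns at most $\max(2x,3y)$. So $U_k\le\max(4C_k,2x,3y)$. Since $2.43\cdot0.7>1.7$, the second term of Rule 2 gives
$$P\ge A\Big(0.7+1.7\min\Big\{\frac14,\ \frac B{2x},\ \frac B{3y}\Big\}\Big). \tag{5}$$

Now let $p$ be a price attaining $F(v)$. Call the bidders with value at least $p$ winners.

*Case 1: $F(v)\le2y$.* Then $h+0.7A\ge F(v)$. Both claims follow, since $P\ge0.7A$.

*Case 2: $p>x$.* All winners are in $K$, so $F(v)\le A$. There are at least two winners, so $B\ge p>x\ge y$. Then (5) gives $P\ge A$.

*Case 3: $F(v)>2y$ and $p\le x$.* Some member of $K$ wins, so $p\le c$. The winners in $K$ contribute at most $p+B$ to $F(v)$. Hence
$$F(v)\le B+\max\{3\min(y,c),\,2\min(x,c)\}\le B+\theta c+h-D(x). \tag{6}$$
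This proves (a). The first inequality in (6), together with (2), gives $2y<A+2c\le3L$. Using this and $B\le L$, both $1.7/4$ and $1.7B/(3y)$ are at least $0.3B/L$. So (5) and (3) give
$$P\ge0.7A+AB\min\Big\{\frac{0.3}L,\frac{0.85}x\Big\}=B+\theta c-D(x).$$
Together with (6), this proves (b). ∎

### 4.3 The cost of collecting the residual

One member of the pair will pay the whole residual whenever his bid reaches a threshold $t$. If the other member bids $y$, the budget he has left is
$$q(t,y)=\rho-\int_t^\infty\frac{h(z,y)}{z^2}\,dz .$$
This quantity is unchanged when $t$, $y$ and the predictions are scaled by a common factor.

**Lemma 5.**

*(a) $q(y,y)\ge0.8$. If the pair is spread, then $q(y,y)\ge1$.*

*(b) If $t\ge\max(y,rc)$, then $q(t,y)\ge1$.*

*(c) If $y\ge c$, then $q(ry,y)\ge1.7$. If $y\ge rc$, then $q(ry,y)\ge2$.*

*(d) If $t\ge\max(y/r,c)$, then $q(t,y)\ge\min\{0.5,\ 0.2A/t\}$.*

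*Proof.* For all $z$ and $y$,
$$h(z,y)\le\max\{2\min(z,y)-0.7A,\ (3-\theta)c\}+D(\max(z,y)). \tag{7}$$
Also $\int_t^\infty D(z)z^{-2}dz\le\min\{0.3A/t,\|D\|\}$. So for $t\ge y$,
$$\rho-q(t,y)\le\max\Big\{\frac{2y}t,\ \frac{(3-\theta)c}t+\|D\|\Big\}. \tag{8}$$

**Parts (b) and (c).** These follow from (8), (4) and the numerical facts
$$2/r=\rho-2<1.4,\qquad 2.3/r+0.09<1.4,\qquad 2.3/r^2+0.09<2/r.$$

**Part (a).** By (4), the quantity $3-\theta+\|D\|$ is at most $2.09<\rho-1$ for a spread pair and at most $2.332<\rho-0.8$ otherwise. It therefore suffices to show
$$\rho-q(y,y)\le3-\theta+\|D\|.$$
For $y\ge c$ this follows from (8).

For $y<c$, scale so that $c=1$. By (2), for $z\ge y$ we have
$$h(z,y)=\big(\max\{3y,\,2\min(z,1)\}-\theta\big)^++D(z).$$
The integral of the first term against $z^{-2}$ over $[y,\infty)$ equals
$$\begin{cases}2\ln(2/\theta),& y\le\theta/3,\\[2pt] 3-\theta/y+2\ln\frac{2}{3y},&\theta/3\le y\le2/3,\\[2pt] 3-\theta/y,&2/3\le y<1.\end{cases}$$
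On the last range this is at most $3-\theta$. On the first two ranges its maximum is attained at $y=\theta/2$ and equals $1+2\ln\frac4{3\theta}$. That is less than $2.29$ for $\theta=0.7$ and less than $1.58$ for $\theta=1$. In both cases it is less than $3-\theta$.

**Part (d).** Scale so that $t=1$. Then $y\le r$ and $c\le1$. For $z\ge1$ we have $D(\max(z,y))\le D(rz)$. So the last term of (7) contributes at most
$$\min\{0.3A,\ r\|D\|\}\le\min\{0.3A,\ 0.16\}$$
to the integral.

Put $s=(2.3c+0.7A)/2$, and note that $s\le1.5A$. The first term of (7) is at most $2\max\{s,\min(z,r)\}-0.7A$. Let $J$ be the integral of this function against $z^{-2}$ over $[1,\infty)$.

- If $s\le1$, then $J=2+2\ln r-0.7A=\rho-0.7A$. So $q\ge0.4A$.
- If $s\ge r$, then $J=2.3c\le2.3$. So $q\ge\rho-2.46>0.5$.
- If $1<s<r$, then $J=\rho-0.7A+2(s-1-\ln s)$. The inequality $2(s-1-\ln s)+0.16\le s/3$ holds at $s=1$. It also holds at $s=r$, where the two sides are $0.552\ldots$ and $0.587\ldots$. By convexity it holds on $[1,r]$. So $q\ge0.7A-s/3\ge0.2A$. ∎

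### 4.4 Bidders who see exactly one wrong bidder

Call a bidder $j\ge2$ **small** if $\sum_{k\ge j}a_k\le a_1$, and **large** otherwise. The predictions of the small bidders sum to at most $a_1$. Put $\sigma_j=r$ for small $j$ and $\sigma_j=1$ for large $j$.

We define the threshold $t_{ij}$ of bidder $i$ as a function of the bid of bidder $j$. For $i,j\ge2$, let $t_{ij}(y)=y$. For $j\ge2$, let
$$t_{1j}(y)=\begin{cases}y,&y\le a_2,\\ \max(a_2,\ y/r),&a_2<y\le ra_1,\\ \sigma_jy,&y>ra_1,\end{cases}\qquad t_{j1}(x)=\begin{cases}x,&x\le a_2,\\ rx,&a_2<x\le a_1,\\ \max(ra_1,\ x/\sigma_j),&x>a_1.\end{cases}$$

**Rule 1.** Suppose the only wrong bidder that $i$ sees is $j$, who bids $y$. Let $t=t_{ij}(y)$, and let $h$ and $q$ be the functions of the pair $\{i,j\}$. Put $q_i=q(t,y)$. Bidder $i$ gets the schedule
$$h(z,y)\,\mathbf 1[z\ge t]+q_i\,a_i\mathbf 1[z\ge a_i].$$

A pair containing bidder 1 has $c\le a_2$. So every threshold satisfies either $t=y$ or $t\ge\max(y/r,c)$. By Lemma 5(a) and (d), $q_i\ge0$. Rule 1 therefore defines a schedule, and its cost is exactly $\rho$.

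**Lemma 6.** *If exactly two bidders are wrong, the revenue is at least $F(v)$.*

*Proof.* The two wrong bidders are under Rule 1 and the others are under Rule 2. By Lemma 4(b), it suffices to show that one of the wrong bidders reaches his threshold. This is clear if neither is bidder 1.

Otherwise let their bids be $v_1=x$ and $v_j=y$, and suppose $x<t_{1j}(y)$.

- If $x\le a_2$, then $x<y$, so $t_{j1}(x)=x<y$.
- If $x>a_2$ and $y\le ra_1$, then $x<y/r\le a_1$, so $t_{j1}(x)=rx<y$.
- If $x>a_2$ and $y>ra_1$, then $x<\sigma_jy$, so $t_{j1}(x)\le\max(ra_1,x/\sigma_j)<y$. ∎

**Lemma 7.** *If exactly one bidder is wrong, the revenue is at least $F(v)$.*

*Proof.* Let $j$ be the wrong bidder and $y=v_j$. He is under Rule 0. Every other bidder $k$ is under Rule 1 and pays at least $q_ka_k$.

Let $i$ be the correct bidder of smallest index, so $i=1$ if $j\ge2$ and $i=2$ if $j=1$. Put $S=\sum_{k\ne j}a_k$. A price accepted by two bidders is at most $a_i$, so
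$$F(v)\le S+a_i. \tag{9}$$

*Case A: $j\ge2$ and $y\le ra_1$, or $j=1$ and $y\le a_2$.* Let $K$, $A$ and $h$ refer to the pair $\{i,j\}$. Here $t_{ij}(y)\le a_i$. By Lemma 5(a) and (d), bidder $i$ pays at least
$$h(a_i,y)+0.2\min\{2.5a_i,\ A\}.$$
Every $k\in K$ has threshold $y$, so $q_k\ge0.8$.

If $A\le2.5a_i$, the revenue is at least $h(a_i,y)+0.2A+0.8A$. If $A>2.5a_i$, then each pair $\{k,j\}$ with $k\in K$ is spread. Indeed, its largest outside prediction is $a_i$, and its other outside predictions sum to $A-a_k\ge1.5a_i$. Then $q_k\ge1$ for all $k\in K$. In both situations the revenue is at least $h(a_i,y)+A$, and Lemma 4(a) applies.

*Case B: $j=1$ and $a_2<y<a_1$.* Every $k\ge2$ has threshold $ry$, so $q_k\ge1.7$ by Lemma 5(c). If $n=2$ or $y\ge ra_3$, then moreover $q_2\ge2$, and the revenue is at least $S+a_2$. Otherwise $a_3>y/r>a_2/2$. Then $S\ge1.5a_2$, and the revenue is at least $1.7S\ge S+a_2$. Apply (9).

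*Case C: $j=1$ and $y>a_1$.* Bidder 1 pays $\rho a_1$. Every large bidder $k$ has threshold $\max(ra_1,y)$, so $q_k\ge1$ by Lemma 5(b). The predictions of the large bidders sum to at least $S-a_1$. So the revenue is at least $S+(\rho-1)a_1\ge S+a_2$. Apply (9).

*Case D: $j\ge2$ and $y>ra_1$.* By Lemma 5(b), every correct bidder $k$ has $q_k\ge1$. If $j$ is small, then $q_1\ge2$ by Lemma 5(c). The revenue is then at least $S+a_1$, and (9) applies.

Suppose $j$ is large. He pays $\rho a_j$, so the revenue is at least $\sum_ka_k$. Let $p\le a_1$ be a price attaining $F(v)$. If $p\le a_j$, every bidder $k$ who accepts $p$ has $a_k\ge p$, so $F(v)\le\sum_ka_k$. If $p>a_j$, every correct bidder who accepts $p$ has index less than $j$. Since $j$ is large,
$$F(v)\le a_1+\sum_{k<j}a_k<\sum_ka_k. \qquad\blacksquare$$

Rules 0, 1 and 2 assign each bidder a schedule of cost at most $\rho$ without using his bid. By Lemma 2(b) they define a universally truthful auction. Rule 0 gives perfect consistency, and Lemmas 3, 6 and 7 give $\rho$-robustness. Together with Section 3, this proves Theorem 1. ∎

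## 5. Limited supply

Suppose at most $\ell$ bidders can be served, where $2\le\ell\le n$. Put $u=v_{(\ell+1)}$, with $u=0$ if $\ell=n$. The benchmarks are $\mathcal F^{(2,\ell)}(v)=\max_{2\le k\le\ell}kv_{(k)}$ and $\mathrm{EFO}^{(2)}$. The latter is the optimal envy-free revenue after the highest value is lowered to $v_{(2)}$ [HY11]. We use the following inequality from [CGL15, Section 2]:
$$\mathrm{EFO}^{(2)}(v)\le\mathcal F^{(2,\ell)}(v)+(\ell-2)u. \tag{10}$$

**Theorem 8.** *Under perfect consistency, the optimal robustness against $\mathcal F^{(2,\ell)}$ is exactly $\rho$. Robustness $\rho+1$ is achievable against $\mathrm{EFO}^{(2)}$.*

*Proof.* Section 3 uses only Lemma 2(a), the fact that the benchmark is at least $2\min(x,y)$, and the fact that bidder 1 pays his full value at $v=a$. All three still hold, so the lower bound carries over.

For the upper bound we use the reduction of [GHKSW06]. Select the $\ell$ highest bidders, breaking ties by index. Run the auction of Theorem 1 on them, and raise every price to at least $u$. Given that a bidder is selected, neither the selected set nor $u$ depends on his bid. So the allocation is monotone and each winner pays his threshold bid, which makes the auction truthful. All selected bidders can afford $u$, so raising the prices loses no revenue. The auction is perfectly consistent and $\rho$-robust against $\mathcal F^{(2,\ell)}$.

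A second auction offers each selected bidder $i$ the price $\max(a_i,u)$ if all other selected bidders are correct, and the price $u$ otherwise. It is truthful and perfectly consistent. At most one selected bidder refuses, so it earns at least $(\ell-1)u$. Mix the two auctions in proportion $\rho:1$ and apply (10). ∎

## 6. The benchmark maxV

**Theorem 9.** *There is a perfectly consistent digital goods auction that is $2.18$-robust against $V$. No such auction has ratio less than $2-2/n$.*

For large $n$ the lower bound exceeds $e-1$, so perfect consistency has a price against $V$ as well.

*Proof of the upper bound.* Let
$$\tau_0=0,\quad\tau_1=0.25,\quad\tau_2=0.38,\quad\tau_3=0.54,\quad\tau_m=1\ \ (m\ge4).$$
A bidder who sees no wrong bidder is offered his prediction. A bidder $i$ who sees $m\ge1$ wrong bidders gets the sum of three schedules:

1. $(1-\tau_{m-1})\,a_i\mathbf 1[z\ge a_i]$;
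2. $(1-\tau_m)\gamma_{m+1}$ times his expected payment in the auction for $V$ from Theorem A, run on him and those $m$ bidders;
3. $\tau_m(e-1)$ times his expected payment in the auction for $V$ from Theorem A, run on all bidders.

The cost is at most $(1-\tau_{m-1})+(1-\tau_m)\gamma_{m+1}+\tau_m(e-1)$. We have $\gamma_2=1$, $\gamma_3=5/4$ and $\gamma_4=37/27$. So for $m=1,2,3,4$ the cost is at most $2.1796$, $2.1780$, $2.1783$ and $2.1783$. For larger $m$ it is at most $e-1$.

Let $E$ be the set of wrong bidders, with $d=|E|\ge1$, and let $C$ be the total value of the correct bidders. Then $V(v)\le V(v_E)+C$. To see this, suppose $m$ of the top $k$ bidders are wrong. Then $(m-1)v_{(k)}\le V(v_E)$ and $(k-m)v_{(k)}\le C$.

If $d=1$, the first schedules of the correct bidders sum to $C\ge V(v)$. If $d\ge2$, wrong bidders see $d-1$ wrong bidders and correct bidders see $d$. Since $\tau_d\ge\tau_{d-1}$, the schedules sum to at least
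$$(1-\tau_{d-1})\big(C+V(v_E)\big)+\tau_{d-1}V(v)\ge V(v).$$

*Proof of the lower bound.* Consider a perfectly consistent, $\alpha$-robust auction with all predictions equal to $1$. Let $w_{ij}(y)$ be bidder $i$'s expected payment when $v_j=y>1$ and all other values are $1$. At this profile $V=n-1$ and bidder $j$ pays $1$. So the average of $w_{ij}(y)$ over $i\ne j$ is at least
$$\kappa=\frac1\alpha-\frac1{n-1}.$$

Let $X,Y\sim\mathrm{ER}(s)$ be independent, with $s>1$. By averaging, some pair $\{i,j\}$ satisfies $\mathbb E w_{ij}(Y)+\mathbb Ew_{ji}(X)\ge2\kappa$. Give $i$ and $j$ the values $X$ and $Y$, and give everyone else the value $1$. As in Section 3, Lemma 2(a) bounds the expected revenue by
$$n-2+2s\big(1-\kappa(1-1/s)\big).$$
The expected benchmark is at least $\mathbb E\min(X,Y)=2s$. Letting $s\to\infty$ gives $1/\alpha\le1-\kappa$, which is $\alpha\ge2-2/n$. ∎

## 7. Online auctions

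Bidders for a digital good arrive in uniformly random order. Each is offered a price based on the earlier bids and the predictions revealed so far, including his own.

Let $M$ be a family of offline auctions without predictions, one for each number of bidders. By randomly relabelling the bidders we may assume that $M$ is symmetric. Our auction is as follows.

> If all earlier bidders were correct, offer the arriving bidder his prediction. Otherwise offer him the price he gets in $M$, run on all bidders who have arrived.

The second clause is the online sampling auction of [KP13]. The auction is truthful and perfectly consistent.

**Theorem 10.**

*(a) If $M$ is $\beta$-competitive against $\max\{4v_{(2)},F(v)\}$, with $\beta\ge4$, then this auction is $\beta$-robust against $F$.*

*(b) If $M$ is $\beta$-competitive against $F$, with $\beta\ge2$, then this auction is $\beta$-robust against $V$.*

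Chen, Gravin and Lu [CGL15, Section 4] proved the same two implications without consistency. They also show that the optimal offline ratio against the benchmark in (a) is at most $4.12$. In (b), Theorem A gives $\beta=2.43$.

*Proof.* We may assume that some bidder is wrong. Fix $m\ge2$, let $T$ be a set of $m$ highest bidders, and put $p=v_{(m)}$.

Define $\phi(0)=\phi(1)=0$ and $\phi(l)=l$ for $l\ge3$. Let $\phi(2)=4$ in case (a) and $\phi(2)=2$ in case (b). On any set $S$ of bidders, $M$ earns at least $p\,\phi(|S\cap T|)/\beta$. Put $\Phi(k)=\sum_{l=1}^k\phi(l)/l$. Then $\Phi(m)=m$ in case (a) and $\Phi(m)=m-1$ in case (b). So it suffices to show that the expected revenue is at least $p\,\Phi(m)/\beta$.

Let $S_t$ be the set of the first $t$ arrivals, and let $d_t$ be the number of wrong bidders in it. Put $l_t=|S_t\cap T|$ and $Z_t=\phi(l_t)/t$. Let $N$ be the number of members of $T$ who arrive before the first wrong bidder. Each of these pays at least $p$.

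Given $S_t$, the $t$-th arrival is uniform in $S_t$. If $d_t\ge2$, he is priced by $M$ whoever he is. Therefore
$$\frac\beta p\,\mathbb E[\text{revenue}]\ \ge\ \beta\,\mathbb EN+\mathbb E\sum_tZ_t\mathbf 1[d_t\ge2]. \tag{11}$$

Given $S_t$, the $t$-th arrival lies in $T$ with probability $l_t/t$. So $Z_t$ is the conditional expectation of a variable that equals $\phi(l_t)/l_t$ if this arrival is in $T$ and equals zero otherwise. Summing over $t$ gives
$$\mathbb E\sum_tZ_t=\Phi(m),\qquad \mathbb E\sum_tZ_t\mathbf 1[d_t=0]=\mathbb E\,\Phi(N).$$
Given $S_t$ with $d_t=1$, the $t$-th arrival is the first wrong bidder with probability $1/t$. When he is, $l_t\in\{N,N+1\}$. Hence
$$\mathbb E\sum_tZ_t\mathbf 1[d_t=1]\le\mathbb E\max\{\phi(N),\phi(N+1)\}.$$

By (11), it remains to check that for every integer $N\ge0$,
$$\Phi(N)+\max\{\phi(N),\phi(N+1)\}\le\beta N.$$
In case (a) the left side is $0,4,6$ for $N=0,1,2$, and it is $2N+1$ for $N\ge3$. In case (b) it is $2N$. ∎

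## 8. Downward-closed environments

We use the model of [LWZ23]. An outcome is a vector in a compact, convex, symmetric, downward-closed set $\mathcal X\subseteq[0,1]^n$, normalized to contain the unit vectors. They turn an $\alpha$-competitive auction into a perfectly consistent one with robustness $\alpha+7$.

**Theorem 11.** *If $M$ is $\alpha$-competitive against $\mathrm{EFO}^{(2)}$, with $\alpha\ge6.5$, then there is a perfectly consistent auction that is $(\alpha+1)$-robust against $\mathrm{EFO}^{(2)}$.*

The $6.51$-competitive auction of [CGL15, Section 3] gives robustness $7.51$.

Our building blocks are versions of those in [LWZ23], including the use of rejection to separate incompatible rules. The new step is to randomize the number of wrong bidders at which the auction switches to $M$.

*Proof.* Let $d$ be the number of wrong bidders and $W$ the maximum feasible welfare of the correct bidders alone. Envy-free revenue is at most welfare, and the benchmark caps all values at $v_{(2)}$. So
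$$\mathrm{EFO}^{(2)}(v)\le W+d\,v_{(2)}. \tag{12}$$

The *prediction rule* chooses $x\in\mathcal X$ supported on $\{i:v_i\ge a_i\}$ to maximize $\sum_i a_ix_i$, and charges $a_ix_i$. Ties are broken as a function of that set alone. This rule is truthful and perfectly consistent, and it earns at least $W$.

We define two families of auctions, each with a parameter $m$. In both, a bidder who sees $m+1$ wrong bidders is rejected, and a bidder who sees more gets his outcome under $M$.

- In $P_m$, for $m\ge0$, a bidder who sees at most $m$ wrong bidders gets his outcome under the prediction rule.
- In $Q_m$, for $m\ge2$, a bidder who sees no wrong bidder gets his outcome under the prediction rule. A bidder who sees between $1$ and $m$ gets his outcome under the single-item Vickrey auction, with allocation and payment halved if he sees exactly one.

All these auctions are truthful and perfectly consistent.

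*Feasibility.* Every bidder sees $d-1$ or $d$ wrong bidders. Rejection can be combined with any rule, and the two Vickrey rules serve only the highest bidder. This leaves $Q_m$ with $d=1$. There the wrong bidder $j$ gets $x_j$ from the prediction rule, and the highest bidder $i$ gets $1/2$ if $i\ne j$.

If $i=j$ or $x_j\le1/2$, this is feasible by convexity and downward closure. Otherwise $a_i=v_i\ge v_j>a_j$. Symmetry of $\mathcal X$ and optimality of $x$ then give $x_i\ge x_j>1/2$, so the allocation is dominated by $x$.

*The mixture.* We mix these auctions with weights summing to $\alpha+1$. For $m\ge1$, let $p_m$ be the total weight of the auctions $P_k$ with $k\ge m$, and let $u_m$ be the total weight of the auctions $Q_k$ with $k\ge m$. We choose:

| $m$ | 1 | 2 | 3 | 4 | 5, 6 | 7, 8 | 9, 10 | 11, 12 | $\ge13$ |
|---|---|---|---|---|---|---|---|---|---|
| $p_m$ | 2 | 1 | 0.77 | 0.62 | 0.35 | 0.20 | 0.12 | 0.05 | 0 |
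| $u_m$ | 4 | 4 | 2.47 | 2.47 | 1.93 | 1.58 | 1.20 | 0.60 | 0 |

The remaining weight $\alpha-5$ goes to $P_0$. We show that the weighted sum of revenues is at least $\mathrm{EFO}^{(2)}(v)$. For $d=0$ this follows from consistency.

For $d=1$, one of the two highest bidders is correct, so $W\ge v_{(2)}$. The weighted revenue is at least $2W\ge W+v_{(2)}$. For $d=2$ it is at least $W+4\cdot v_{(2)}/2$. In both cases (12) applies.

For $d\ge3$, every auction with parameter at most $d-3$ coincides with $M$. These have total weight $\alpha+1-p_{d-2}-u_{d-2}$. They contribute at least $(1-f_d)\,\mathrm{EFO}^{(2)}(v)$, where
$$f_d=\frac{(p_{d-2}+u_{d-2}-1)^+}{6.5}.$$
The auctions with parameter at least $d$ contribute at least $p_dW+u_dv_{(2)}$.

For $d=3,\dots,12$ the numerators of $f_d$ are
$$5,\ \ 4,\ \ 2.24,\ \ 2.09,\ \ 1.28,\ \ 1.28,\ \ 0.78,\ \ 0.78,\ \ 0.32,\ \ 0.32,$$
and $f_d=0$ for $d\ge13$. Comparing with the table shows that $p_d\ge f_d$ and $u_d\ge d\,f_d$ for every $d\ge3$. By (12), the second contribution is at least $f_d\,\mathrm{EFO}^{(2)}(v)$. ∎

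## 9. Remaining questions

The ratios for $\mathcal F^{(2)}$ with digital goods and for $\mathcal F^{(2,\ell)}$ with limited supply are exact. The other upper bounds are not claimed to be tight. In particular, the optimal ratio against maxV over all $n$ lies in $[2,\,2.18]$.

The auction of Theorem 1 uses the auction of [CGL14] as a black box, and we make no claim about its running time. The optimal trade-off when predictions are only approximately correct also remains open.
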